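\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bT}{{\bf T}}
\newcommand{\eE}{{\mathfrak E}}
\newcommand{\eF}{{\mathfrak F}}
\newcommand{\eG}{{\mathfrak G}}
\newcommand{\eK}{{\mathfrak K}}
\newcommand{\eL}{{\mathfrak L}}
\newcommand{\eM}{{\mathfrak M}}
\newcommand{\eN}{{\mathfrak N}}
\newcommand{\eP}{{\mathfrak P}}
\newcommand{\eX}{{\mathfrak X}}
\newcommand{\sqminus}{\operatorname{sq}_-}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The generalized Schur class of the bidisk]
{Interpolation in the Generalized\\ Schur Class of the Bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

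\begin{abstract}
The theorem of Kre{\u\i}n and Langer that equates poles with negative
squares is extended to two variables. A meromorphic function on the
bidisk which is bounded near the torus and strictly contractive on it
is shown to have an Agler decomposition whose two kernels have as many
negative squares as the function has poles in the two variables. Unitary
realizations on Pontryagin spaces follow, as do necessary and sufficient
conditions in the Takagi and indefinite Carath\'eodory-Fej\'er problems
on the bidisk. For functions of norm one the decomposition persists when
one of the two pole counts is zero, and it can fail otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\eF$ and $\eG$ be separable Hilbert spaces, let $\bD$ be the open
unit disk and $\bT$ its boundary, and write $\sqminus K$ for the number
of negative squares of a kernel $K$. Kre{\u\i}n and Langer \cite{KL}
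proved that, for a holomorphic function $S$ on a subregion of $\bD$ with
values in $\eL(\eF,\eG)$, the kernel
\begin{equation}\label{E:ks}
K_S(w,z)=\frac{1-S(z)S(w)^*}{1-z\bar w}
\end{equation}
has $\kappa$ negative squares if and only if $S$ continues
meromorphically to $\bD$ with poles of total multiplicity $\kappa$, is
bounded near $\bT$, and has contractive boundary values. Because of this
equivalence, interpolation with a given number of poles is a matter of
counting negative eigenvalues. See Takagi \cite{Takagi}, Adamjan, Arov,
and Kre{\u\i}n \cite{AAK}, Ball and Helton \cite{BH}, and the paper of
Alpay, Constantinescu, Dijksma, and Rovnyak \cite{ACDR}, which is our
starting point. For indefinite inner products we use the language of
\cite{ADRS}.

On the bidisk the place of \eqref{E:ks} is taken by an {\bf Agler
decomposition}
\begin{equation}\label{E:agler}
1-S(z)S(w)^*=(1-z_1\bar w_1)K_1(w,z)+(1-z_2\bar w_2)K_2(w,z).
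\end{equation}
By Agler's theorem \cite{Agler,BT}, every holomorphic contractive
function on $\bD^2$ has such a decomposition with nonnegative kernels,
and is the characteristic function of a unitary colligation on a sum of
two Hilbert spaces. If the kernels are indefinite, one can still pass
from kernels to functions. In this way Agler, Ball, and McCarthy
\cite{ABM} constructed meromorphic interpolants on the bidisk with
bounds on their poles. To know which pole counts are {\it possible}, one
must pass from functions to kernels. This is the harder direction,
because $S$ does not determine $K_1$ and $K_2$, and because a bound on
negative squares is not a convex condition. It is the subject of this
paper.

Put $\Omega_r=\{z: r<|z_1|<1,\ r<|z_2|<1\}$. A {\bf matrix denominator}
is a bounded holomorphic square matrix function $P$ on $\bD^2$ which has
a bounded inverse on some $\Omega_r$, $0<r<1$. Its {\bf index} is the
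pair $\kappa=(\kappa_1,\kappa_2)$, where $\kappa_j$ is the number of
zeros of $\det P$ as a function of $z_j$ when the other variable is
fixed with modulus in $(r,1)$. These are the two winding numbers of
$\det P$ on $\Omega_r$. We write $H^\infty_\kappa(\eF,\eG)$ for the set
of $\eL(\eF,\eG)$-valued functions
\begin{equation}\label{E:fraction}
S=D+CP^{-1}N,
\end{equation}
where $C,D,N$ are bounded and holomorphic on $\bD^2$ and $P$ is a matrix
denominator whose index is at most $\kappa$ in each coordinate. The norm
$\|S\|_\infty$ is the essential supremum on $\bT^2$. In one variable the
functions \eqref{E:fraction} of norm at most one are the generalized
Schur functions. In the scalar case the class has an intrinsic
description, which is essentially Rudin's theorem on zero sets
\cite[\S4.8]{Rudin}.

\begin{proposition}\label{P:scalar}
Let $S$ be a scalar meromorphic function on $\bD^2$ which is holomorphic
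and bounded on $\Omega_r$. Let $\kappa_j$ be the largest number of poles
of $S$ in the variable $z_j$ when the other variable has modulus in
$(r,1)$. Then $\kappa_1$ and $\kappa_2$ are finite, and $S=N/P$, where
$P$ is a scalar denominator of index $\kappa$, $N$ is bounded and
holomorphic, and the common zeros of $N$ and $P$ are isolated.
\end{proposition}

\begin{proof}
Write $S=f/g$ with $f$ and $g$ holomorphic on $\bD^2$ and relatively
prime at each point. Their common zeros are isolated, and $g$ has no
zeros in $\Omega_r$. Hence $\kappa_1,\kappa_2$ are the winding numbers
of $g$, and $g=z_1^{\kappa_1}z_2^{\kappa_2}e^\varphi$ on $\Omega_r$.
Split the Laurent series of $\varphi$ as
$\varphi_{++}+\varphi_{+-}+\varphi_{-+}+\varphi_{--}$ according as the
two exponents are nonnegative or negative, and let $r<s<1$. For fixed
$z_2$,
$$\varphi_{-+}+\varphi_{--}=\sum_{k=1}^{\kappa_1}\log(1-\alpha_k/z_1),$$
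where the $\alpha_k$ are the zeros of $g(\cdot,z_2)$. Since
$|\alpha_k|\le r$, this function is bounded on $\Omega_s$. So is
$\varphi_{+-}+\varphi_{--}$ by symmetry, and so is $\varphi_{--}$, whose
series converges whenever $|z_1|,|z_2|>r$. Thus $P=ge^{-\varphi_{++}}$,
$1/P$, and $N=SP$ are bounded on $\Omega_s$. By the maximum principle
$P$ and $N$ are bounded on $\bD^2$.
\end{proof}

For scalar functions our main result reads as follows.

\begin{theorem}\label{T:scalar}
Let $S$ and $\kappa$ be as in Proposition~\ref{P:scalar}. If
$\|S\|_\infty<1$, then \eqref{E:agler} holds on the domain of holomorphy
of $S$ with holomorphic kernels such that
$$\sqminus K_1=\kappa_1,\qquad \sqminus K_2=\kappa_2.$$
Conversely, if \eqref{E:agler} holds there with any kernels having
finitely many negative squares, then $\|S\|_\infty\le1$ and $\sqminus
K_j\ge\kappa_j$ for $j=1,2$.
\end{theorem}

The closest earlier result known to us is due to Geronimo, Iliev, and
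Knese \cite{GIK}. They obtained a decomposition with one nonnegative and
one indefinite kernel for rational unimodular functions whose
denominator has no zeros on a closed face of the bidisk; there one of
the two indices is zero. Jackson and Woerdeman \cite{JW} studied related
determinantal representations for polynomials of degree one in one of
the variables. Realizations on Kre{\u\i}n spaces, with no bound on the
negative index, were given by Kalyuzhniy-Verbovetzky \cite{KV}.

Section~\ref{S:realization} contains the proof of
Theorem~\ref{T:scalar}, its extension to operator-valued functions, and
the resulting realization and linear fractional representation
(Theorem~\ref{T:main}). In Section~\ref{S:interpolation} we determine,
for finite tangential data with arbitrary multiplicities, all pairs
$\kappa$ for which a strictly contractive interpolant exists in
$H^\infty_\kappa$ (Theorem~\ref{T:interpolation}). Section~\ref{S:one}
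concerns the case $\|S\|_\infty=1$, where an obstruction appears that
has no counterpart in one variable. The results do not extend to three
variables, even for $\kappa=0$, because von Neumann's inequality fails
there \cite{Varopoulos}.

\section{Realization and factorization}\label{S:realization}

The kernels will be read off from two wandering subspaces. In the
definite case this idea goes back to Ball, Sadosky, and Vinnikov
\cite{BSV}; see also Bickel and Knese \cite{BK}. Here the ambient space
is a Kre{\u\i}n space whose positive and negative indices are both
infinite, so a closed subspace need not be {\bf regular}, that is, the
range of a bounded selfadjoint projection. We obtain regularity from the
compactness of a Hankel operator. The indices of the wandering subspaces
are then estimated on one-dimensional slices by means of the following
lemma.

\begin{lemma}\label{L:one}
Let $P$ and $N$ be bounded holomorphic functions on $\bD$ with values in
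$\eL(\eG)$ and $\eL(\eF,\eG)$. Assume that $P^{-1}$ exists and is
essentially bounded on $\bT$, that $S=P^{-1}N$ is contractive on $\bT$,
and that $PH^2$ has finite codimension $k$ in the Hardy space $H^2$ of
$\eG$-valued functions.

$(1)$ The form $\|T_{P^*}g\|^2-\|T_{N^*}g\|^2$ on $H^2$, where $T_F$ is
the Toeplitz operator with symbol $F$, has at most $k$ negative squares.

$(2)$ On the space of pairs $(a,b)$ of $L^2$ functions which have only
negative Fourier frequencies and satisfy $Pa-Nb\in H^2$, the form
$\|a\|^2-\|b\|^2$ has at most $k$ positive squares.
\end{lemma}

\begin{proof}
Since $T_{P^*}T_{P^{*-1}}=1$, the operator $R=T_{P^{*-1}}T_{P^*}$ is an
idempotent with kernel $H^2\ominus PH^2$. As $T_{N^*}R=T_{S^*}T_{P^*}$,
the form in (1) is nonnegative on the range of $R$, which has
codimension $k$. In (2), the pairs with $Pa-Nb\in PH^2$ form a subspace
of codimension at most $k$. For such pairs $a-Sb\in H^2$, so $a$ is an
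orthogonal projection of $Sb$ and $\|a\|\le\|b\|$.
\end{proof}

By a {\bf denominator} of index $\kappa$ we mean a bounded holomorphic
operator function on $\bD^2$ of the form
$P=\left(\begin{smallmatrix}1&*\\0&P_0\end{smallmatrix}\right)$, where
$P_0$ is a matrix denominator of index $\kappa$. The first block may be
absent. Two properties will be used.

(a) {\it For almost all $z_2\in\bT$, the space $P(\cdot,z_2)H^2$ has
codimension $\kappa_1$ in the Hardy space of the disk, and similarly
with the variables interchanged.}

Indeed, $P_0(\cdot,tz_2)$ converges locally uniformly as $t\uparrow1$
for almost all $z_2$. The limit has a bounded inverse near $\bT$, and
its determinant has $\kappa_1$ zeros by Hurwitz's theorem. A function
$f\in H^2$ lies in $P_0(\cdot,z_2)H^2$ exactly when
$P_0(\cdot,z_2)^{-1}f$ has no poles, and by the local Smith form this
amounts to $\kappa_1$ independent conditions.

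(b) {\it For $i,j\ge1$, the Fourier coefficient of $P^{-1}$ at
$z_1^{-i}z_2^{-j}$ has finite rank and norm $O(r^{i+j})$, where $r<1$.}

This is Cauchy's estimate for the Laurent series of $P^{-1}$ on
$\Omega_r$.

\begin{theorem}\label{T:key}
Let $P$ be a denominator of index $\kappa$ with values in $\eL(\eG)$,
let $N$ be bounded and holomorphic on $\bD^2$ with values in
$\eL(\eF,\eG)$, and assume that $\|P^{-1}N\|_\infty<1$. Then there are
arbitrarily small numbers $\varepsilon>0$ for which
\begin{multline}\label{E:key}
P(z)P(w)^*-N(z)N(w)^*-\varepsilon^2\\
=\sum_{j=1}^2(1-z_j\bar w_j)\bigl(G_j(z)G_j(w)^*-H_j(z)H_j(w)^*\bigr),
\qquad z,w\in\bD^2.
\end{multline}
Here $G_j$ and $H_j$ are holomorphic on $\bD^2$ with values in
$\eL(\eX_j,\eG)$ and $\eL(\bC^{\kappa_j},\eG)$, and $\eX_1,\eX_2$ are
Hilbert spaces.
\end{theorem}

\begin{proof}
On any vector-valued $L^2$ space of the torus, let $\Pi_{++}$,
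$\Pi_{+-}$, and $\Pi_{--}$ be the projections that retain the terms
$z_1^iz_2^j$ with $i,j\ge0$, with $i\ge0>j$, and with $i,j<0$,
respectively. Put $\Pi=\Pi_{++}+\Pi_{+-}$ and
$$H^2=\Pi_{++}L^2(\eG),\qquad L_{+-}=\Pi_{+-}L^2(\eG).$$
For a bounded function $F$ on $\bT^2$, let $T_Fg=\Pi(Fg)$ for $g$ in the
range of $\Pi$. Thus $T_F$ is a Toeplitz operator in $z_1$ with
parameter $z_2$, and it commutes with multiplication by $z_2$. If $F$ is
holomorphic on $\bD^2$, then $T_{F^*}T_{F'}=T_{F^*F'}$ for all $F'$, and
$T_{F^*}$ maps the range of $\Pi_{+-}$ into the range of $\Pi_{+-}$.

Put $N_\varepsilon=\begin{pmatrix}N&\varepsilon1_\eG\end{pmatrix}$,
$S_\varepsilon=P^{-1}N_\varepsilon$, and
$W=\begin{pmatrix}P&N_\varepsilon\end{pmatrix}$. Choose
$\varepsilon_0>0$ so that $\|S_\varepsilon\|_\infty<1$ for
$0<\varepsilon<\varepsilon_0$. Let $\eK$ be the Kre{\u\i}n space of
pairs $x=(a,b)$ in $L^2(\eG)\oplus L^2(\eF\oplus\eG)$ with
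$[x,x]=\|a\|^2-\|b\|^2$. The projections above are selfadjoint on $\eK$,
and multiplications by $z_1$ and $z_2$ are unitary. We write $E_\eM$ for
the selfadjoint projection onto a regular subspace $\eM$.

\medskip\noindent
{\it Claim $1$: There are arbitrarily small $\varepsilon>0$ for which
$\eM=T_{W^*}L_{+-}$ is a regular subspace of $\eK$.}

For $g,g'\in\Pi L^2(\eG)$ put
$$q(g,g')=[T_{W^*}g,T_{W^*}g']
=\bigl\langle(T_PT_{P^*}-T_NT_{N^*}-\varepsilon^2)g,g'\bigr\rangle,$$
and let $\Theta$ be the compression of $T_PT_{P^*}-T_NT_{N^*}$ to
$L_{+-}$. The operator $R=T_{P^{*-1}}T_{P^*}$ satisfies
$T_{P^*}R=T_{P^*}$ and $T_{N_\varepsilon^*}R=T_{S_\varepsilon^*}T_{P^*}$.
Hence, for $0<\varepsilon<\varepsilon_0$,
\begin{gather*}
q(Rg,Rg)\ge(1-\|S_\varepsilon\|_\infty^2)\|T_{P^*}g\|^2
\ge(1-\|S_\varepsilon\|_\infty^2)\|P^{-1}\|_\infty^{-2}\|Rg\|^2,\\
q(g-Rg,g-Rg)\le-\varepsilon^2\|g-Rg\|^2.
\end{gather*}
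Subtracting, we find a constant $c>0$, depending on $\varepsilon$, such
that
\begin{equation}\label{E:coercive}
\re q\bigl(g,(2R-1)g\bigr)\ge c\|g\|^2 .
\end{equation}
If $h\in L_{+-}$, then $T_{P^*}h=P^*h-\Pi_{--}P^*h$, and therefore
$$\Pi_{++}Rh=-\Pi_{++}P^{*-1}\Pi_{--}P^*h .$$
By (b), $\Pi_{++}P^{*-1}\Pi_{--}$ is a norm convergent sum of operators
of finite rank, so it is compact. Let $h_n$ be unit vectors in $L_{+-}$
that tend weakly to zero. Then $(2R-1)h_n$ differs from a bounded
sequence $h_n'$ in $L_{+-}$ by vectors tending to zero in norm, and
\eqref{E:coercive} gives
$$\liminf_{n\to\infty}\,\re\langle(\Theta-\varepsilon^2)h_n,h_n'\rangle
\ge c.$$
By Weyl's criterion, $\varepsilon^2$ is not in the essential spectrum of
the selfadjoint operator $\Theta$. Since $\Theta$ does not depend on
$\varepsilon$, its spectrum in $(0,\varepsilon_0^2)$ is at most
countable. Fix $\varepsilon$, as small as we please, so that
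$\Theta-\varepsilon^2$ is invertible. If $Y\colon L_{+-}\to\eK$ is the
restriction of $T_{W^*}$ and $Y^+$ is its Kre{\u\i}n space adjoint, then
$Y^+Y=\Theta-\varepsilon^2$. Thus $Y(Y^+Y)^{-1}Y^+$ is a selfadjoint
projection with range $\eM$, and Claim~1 follows.

\medskip
The subspace $\eM$ lies in $\Pi_{+-}\eK$. Its orthogonal complement
$\eN$ in $\Pi_{+-}\eK$ is regular as well. For $x=(a,b)\in\Pi_{+-}\eK$
and $h\in L_{+-}$ we have $[x,T_{W^*}h]=\langle Pa-N_\varepsilon
b,h\rangle$, and $Pa-N_\varepsilon b$ is in the range of $\Pi$. Hence
\begin{equation}\label{E:N}
\eN=\{(a,b)\in\Pi_{+-}\eK: Pa-N_\varepsilon b\in H^2\}.
\end{equation}
It follows that $z_1\eN\subseteq\eN$. Also $\eM\subseteq z_2\eM$,
because $L_{+-}\subseteq z_2L_{+-}$.

For $g\in H^2$ put $x=(1-E_\eM)T_{W^*}g$ and $y=E_\eN W^*g$, and define
bounded quadratic forms by $\Phi_1(g)=[x,x]$ and $\Phi_2(g)=-[y,y]$.
Since $x$ is the orthogonal sum of $\Pi_{++}W^*g$ and $y$,
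\begin{equation}\label{E:sum}
\Phi_1(g)+\Phi_2(g)=\|\Pi_{++}P^*g\|^2-\|\Pi_{++}N_\varepsilon^*g\|^2 .
\end{equation}
Let $B_1$ and $B_2$ be the backward shifts on $H^2$, and put
$$\Psi_1(g)=\Phi_1(g)-\Phi_1(B_2g),\qquad
\Psi_2(g)=\Phi_2(g)-\Phi_2(B_1g).$$

\medskip\noindent
{\it Claim $2$: The form $\Psi_1$ has at most $\kappa_1$ negative
squares.}

The function $g-z_2B_2g$ belongs to $z_2L_{+-}$, so $T_{W^*}$ maps it
into $z_2\eM$. Therefore
$$z_2(1-E_\eM)T_{W^*}B_2g=(1-E_{z_2\eM})T_{W^*}g,$$
and $\Psi_1(g)=[e,e]$, where $e$ is the projection of $T_{W^*}g$ onto
$\eE_1=z_2\eM\ominus\eM$. It is enough to show that every Gram matrix of
elements of $\eE_1$ has at most $\kappa_1$ negative eigenvalues.

Let $e,e'\in\eE_1$. For $n\ge1$ both $z_2^{-n}e$ and $z_2^{-n}e'$ belong
to $\eM$, and so $[z_2^ne,e']=0$ for all $n\ne0$. These numbers are the
Fourier coefficients of the integrable function $z_2\mapsto
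[e(\cdot,z_2),e'(\cdot,z_2)]$, in which the inner product is taken in
the first variable only. That function is thus equal to $[e,e']$ almost
everywhere. Consequently a Gram matrix of elements of $\eE_1$ coincides
with the Gram matrix of their slices at almost every $z_2$. Each element
of $\eE_1$ is in the range of $T_{W^*}$, so the claim follows from (a)
and Lemma~\ref{L:one}(1), applied to $P(\cdot,z_2)$ and
$N_\varepsilon(\cdot,z_2)$.

\medskip\noindent
{\it Claim $3$: The form $\Psi_2$ has at most $\kappa_2$ negative
squares.}

The function $W^*(g-z_1B_1g)$ contains no positive powers of $z_1$ and
is therefore orthogonal to $z_1\eN$. Hence $z_1E_\eN
W^*B_1g=E_{z_1\eN}W^*g$, and $\Psi_2(g)=-[e,e]$, where $e$ is now the
projection of $W^*g$ onto $\eE_2=\eN\ominus z_1\eN$. For $e,e'\in\eE_2$
we have $[z_1^ne,e']=0$ for all $n\ne0$. As before, a Gram matrix of
elements of $\eE_2$ coincides with that of their slices at almost every
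$z_1$. By \eqref{E:N} these slices are pairs of the kind considered in
Lemma~\ref{L:one}(2), for $P(z_1,\cdot)$ and $N_\varepsilon(z_1,\cdot)$.
So the Gram matrix has at most $\kappa_2$ positive eigenvalues, which
proves Claim~3.

\medskip
By the spectral theorem, $\Psi_j(g)=\|\mathcal G_j^*g\|^2-\|\mathcal
H_j^*g\|^2$ for bounded operators $\mathcal G_j\colon\eX_j\to H^2$ and
$\mathcal H_j\colon\bC^{\kappa_j}\to H^2$. Let $G_j(z)$ and $H_j(z)$ be
these operators followed by evaluation at $z$. The Szeg\H{o} kernel
$k_w(z)=(1-z_1\bar w_1)^{-1}(1-z_2\bar w_2)^{-1}$ satisfies
$B_j(k_w\xi)=\bar w_jk_w\xi$ and
$\Pi_{++}W^*(k_w\xi)=k_wW(w)^*\xi$ for $\xi\in\eG$. Evaluate the
sesquilinear forms associated with $\Phi_j$ and $\Psi_j$ at a pair
$k_w\xi$, $k_z\eta$. There $\Psi_1=(1-z_2\bar w_2)\Phi_1$ and
$\Psi_2=(1-z_1\bar w_1)\Phi_2$, and \eqref{E:sum}, divided by $k_w(z)$,
becomes \eqref{E:key}.
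\end{proof}

On any space given as a sum of two summands, $Z=Z(z)$ will denote the
operator $z_1\oplus z_2$. On
$\bC^\kappa=\bC^{\kappa_1}\oplus\bC^{\kappa_2}$ we write it as
$Z_\kappa$.

\begin{theorem}\label{T:main}
Let $S$ be given by \eqref{E:fraction} with $P$ of index $\kappa$, and
assume that $\|S\|_\infty<1$.

$(1)$ On the set where $P$ is invertible, $S$ has a decomposition
\eqref{E:agler} with kernels $K_j(w,z)=G_j(z)G_j(w)^*-H_j(z)H_j(w)^*$,
where $G_j$ and $H_j$ are holomorphic and $H_j(z)$ acts on
$\bC^{\kappa_j}$. In particular, $\sqminus K_j\le\kappa_j$.

\noindent Assume in addition that $P(0)$ is invertible.

$(2)$ There is a holomorphic contractive function $\Sigma$ on $\bD^2$,
with values in $\eL(\eF\oplus\bC^\kappa,\eG\oplus\bC^\kappa)$, such that
$\Sigma_{22}(0)$ is invertible and
\begin{equation}\label{E:lft}
S=\Sigma_{11}+\Sigma_{12}(Z_\kappa-\Sigma_{22})^{-1}\Sigma_{21}.
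\end{equation}

$(3)$ There are Pontryagin spaces $\eP_1,\eP_2$ of negative indices
$\kappa_1,\kappa_2$ and a unitary operator $V$ from
$(\eP_1\oplus\eP_2)\oplus\eF$ onto $(\eP_1\oplus\eP_2)\oplus\eG$ such
that $S=V_{22}+V_{21}(1-ZV_{11})^{-1}ZV_{12}$ near the origin.
\end{theorem}

The condition on $P(0)$ can always be met by an automorphism of each
disk. Formula \eqref{E:lft} is the counterpart of the Kre{\u\i}n-Langer
factorization: $S$ arises from a Schur function by feedback through
$\kappa_1$ copies of $1/z_1$ and $\kappa_2$ copies of $1/z_2$. The
auxiliary kernel $L$ in the proof plays the part of the second kernel in
\cite[Theorem 2.3]{ACDR}.

\begin{proof}
For $\delta>0$,
$$\begin{pmatrix}1&-C/\delta\\0&P/\delta\end{pmatrix}^{-1}
\begin{pmatrix}D\\N\end{pmatrix}
=\begin{pmatrix}S\\ \delta P^{-1}N\end{pmatrix},$$
and the right side has norm less than one when $\delta$ is small.
Statements (1) and (2) for this column imply the same statements for its
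first entry. In proving them we may thus assume that $S=P^{-1}N$ as in
Theorem~\ref{T:key}.

(1) Multiply \eqref{E:key} by $P(z)^{-1}$ on the left and $P(w)^{*-1}$
on the right, and add the nonnegative kernel
$\varepsilon^2P(z)^{-1}P(w)^{*-1}/(1-z_1\bar w_1)$ to the first of the
two resulting kernels.

(2) With the functions in \eqref{E:key}, put
$G=\begin{pmatrix}G_1&G_2\end{pmatrix}$ and
$H=\begin{pmatrix}H_1&H_2\end{pmatrix}$. That identity says that the
rows $F=\begin{pmatrix}GZ&P&H\end{pmatrix}$ and
$F'=\begin{pmatrix}G&N_\varepsilon&HZ_\kappa\end{pmatrix}$ satisfy
$F(z)F(w)^*=F'(z)F'(w)^*$. The correspondence $F(w)^*\xi\mapsto
F'(w)^*\xi$ therefore extends to a partial isometry $U^*$, and $FU=F'$.
Write $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
where $a$ acts on $\eX_1\oplus\eX_2$. The function
\begin{equation}\label{E:sigma}
\Sigma=d+c(1-Za)^{-1}Zb
\end{equation}
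is holomorphic on $\bD^2$ with norm at most $\|U\|$. Eliminating $G$
from $FU=F'$, we get
\begin{equation}\label{E:leech}
\begin{pmatrix}P&H\end{pmatrix}\Sigma
=\begin{pmatrix}N_\varepsilon&HZ_\kappa\end{pmatrix}.
\end{equation}

Suppose that $\Sigma_{22}(0)v=0$ for a unit vector $v\in\bC^\kappa$.
Then $U(0,0,v)=(u,0)$ for some $u\in\eX_1\oplus\eX_2\oplus\eG$ with
$\|u\|\le1$, and $\begin{pmatrix}GZ&P\end{pmatrix}u=HZ_\kappa v$. It
follows that the kernel
$$L(w,z)=P(z)P(w)^*+\sum_{j=1}^2z_j\bar
w_j\bigl(G_j(z)G_j(w)^*-H_j(z)H_j(w)^*\bigr)$$
has fewer than $\kappa_1+\kappa_2$ negative squares, since the square of
$HZ_\kappa v$ is dominated by its positive part.

Now restrict all functions to the diagonal $z=(\zeta,\zeta)$,
$w=(\omega,\omega)$. By \eqref{E:key}, $L$ becomes
$$\frac{P(\zeta)P(\omega)^*-\zeta\bar\omega
N_\varepsilon(\zeta)N_\varepsilon(\omega)^*}{1-\zeta\bar\omega},$$
which is the kernel of the form $\|T_P^*g\|^2-\|T_{\zeta
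N_\varepsilon}^*g\|^2$ on the Hardy space of the disk. As in (a), the
space $\ker T_P^*$ has dimension $\kappa_1+\kappa_2$. It contains no
nonzero constant, because $P(0)$ is invertible. On this space the form
is at most $-\varepsilon^2\|g-g(0)\|^2$, and so it is negative definite.
Thus $L$ has at least $\kappa_1+\kappa_2$ negative squares, a
contradiction.

Hence $\Sigma_{22}(0)$ is invertible, and so is $Z_\kappa-\Sigma_{22}$
off a proper analytic subset. Eliminating $H$ from \eqref{E:leech} gives
\eqref{E:lft} for $P^{-1}N_\varepsilon$. Restriction to $\eF$ gives it
for $S$.

(3) By Agler's theorem, the function $\Sigma$ in (2) is the
characteristic function of a unitary operator $(x,f,u)\mapsto(x',g,v)$
between Hilbert spaces, where $x,x'$ lie in a sum of two state spaces,
$f\in\eF$, $g\in\eG$, and $u,v\in\bC^\kappa$. That is, $x=Zx'$ implies
$(g,v)=\Sigma(f,u)$. The entry of this operator that leads from $u$ to
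$v$ is the invertible matrix $\Sigma_{22}(0)$, and the corresponding
entry of its inverse is $\Sigma_{22}(0)^*$. We may therefore exchange
$u$ and $v$ and define a bounded bijection $V(x,v,f)=(x',u,g)$. It
satisfies
$$\|x\|^2-\|v\|^2+\|f\|^2=\|x'\|^2-\|u\|^2+\|g\|^2 .$$
Let $\eP_j$ be the sum of the $j$-th state space and the antispace of
$\bC^{\kappa_j}$. Then $V$ is unitary, and by \eqref{E:lft} the
relations $x=Zx'$ and $v=Z_\kappa u$ imply $g=Sf$. This is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scalar}]
Write $S=N/P$ as in Proposition~\ref{P:scalar}. Theorem~\ref{T:main}(1)
gives a decomposition with $\sqminus K_j\le\kappa_j$, so only the
converse statement has to be proved. After an automorphism of each disk
we may assume that $P(0)\ne0$. For positive integers $m_1,m_2$ and
$\tau\in\bT^2$, consider the disk
\begin{equation}\label{E:gamma}
\gamma(\zeta)=(\tau_1\zeta^{m_1},\tau_2\zeta^{m_2}),\qquad\zeta\in\bD.
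\end{equation}
By \eqref{E:agler},
\begin{equation}\label{E:restrict}
K_{S\circ\gamma}(\omega,\zeta)=\sum_{j=1}^2\sum_{k=0}^{m_j-1}
\zeta^k\bar\omega^kK_j(\gamma(\omega),\gamma(\zeta)).
\end{equation}
The function $P\circ\gamma$ has $m_1\kappa_1+m_2\kappa_2$ zeros. For
almost all $\tau$ the disk misses the countably many common zeros of $N$
and $P$, and then $S\circ\gamma$ has the same number of poles. The
theorem of Kre{\u\i}n and Langer gives
$$m_1\kappa_1+m_2\kappa_2\le m_1\sqminus K_1+m_2\sqminus K_2 .$$
Since $m_1$ and $m_2$ are arbitrary, $\kappa_j\le\sqminus K_j$. The same
theorem shows that $S\circ\gamma$ has contractive boundary values, and
with $m_1=m_2=1$ this yields $\|S\|_\infty\le1$.
\end{proof}

\section{Interpolation and coefficient problems}\label{S:interpolation}

Values and Taylor coefficients can be treated together. Let
$T=(T_1,T_2)$ be a pair of commuting $n\times n$ matrices whose joint
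spectrum $\sigma(T)$ lies in $\bD^2$. If $X$ is an $n\times p$ matrix
with columns $X_l$, and $F$ is a $p\times q$ matrix function holomorphic
near $\sigma(T)$, let $X*F$ be the $n\times q$ matrix whose $k$-th
column is $\sum_lF_{lk}(T)X_l$. It depends linearly on finitely many
derivatives of $F$ at points of $\sigma(T)$. It is the ordinary product
when $F$ is constant, and $X*(FF')=(X*F)*F'$.

We call $(T,X)$ {\bf controllable} if the columns of the matrices
$T^\alpha X=T_1^{\alpha_1}T_2^{\alpha_2}X$ span $\bC^n$. Exponents with
$|\alpha|<n$ then suffice. Controllability means that the conditions
$X*F=Y$ are independent: every $Y$ is attained by a polynomial $F$,
which can be chosen to depend linearly on $Y$.

\begin{problem}[Takagi problem on the bidisk]\label{P:takagi}
Let $(T,X)$ be controllable, and let $Y$ be an $n\times q$ matrix. For
which pairs $\kappa$ is there a function $S$ in
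$H^\infty_\kappa(\bC^q,\bC^p)$, holomorphic near $\sigma(T)$, such that
$\|S\|_\infty<1$ and $X*S=Y$?
\end{problem}

We write $\nu(\Gamma)$ for the number of negative eigenvalues of a
Hermitian matrix $\Gamma$, and $\Gamma>0$ if $\Gamma$ is positive
definite.

\begin{theorem}\label{T:interpolation}
Problem~\ref{P:takagi} has a solution for the pair $\kappa$ if and only
if there are Hermitian $n\times n$ matrices $\Gamma_1,\Gamma_2$ such
that $\nu(\Gamma_1)\le\kappa_1$, $\nu(\Gamma_2)\le\kappa_2$, and
\begin{equation}\label{E:lmi}
XX^*-YY^*-\sum_{j=1}^2(\Gamma_j-T_j\Gamma_jT_j^*)>0 .
\end{equation}
In this case there is a rational solution with no poles on $\bT^2$.
\end{theorem}

For $\kappa=(0,0)$ this is a form of Agler's interpolation theorem
\cite{AM,BT}. The proof of sufficiency is a colligation argument of the
kind used in \cite{ACDR,ABM}. Necessity rests on Theorem~\ref{T:main}.

\begin{proof}
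Let $S=D+CP^{-1}N$ be a solution. We may assume that $P$ is invertible
on $\sigma(T)$. To achieve this, compose $S$ with automorphisms of the
two disks which are close to the identity and move $\sigma(T)$ off the
zero set of $\det P$. The norm and the index are unchanged, and the
small change in $X*S$ is corrected by adding a small polynomial to $D$.

Adjoin to $S$ the blocks of columns $\delta z^\alpha I_p$, $|\alpha|<n$,
with $\delta>0$ so small that the norm remains less than one. By
Theorem~\ref{T:main}(1), near $\sigma(T)$ we have
\begin{multline*}
I_p-S(z)S(w)^*-\delta^2\sum_{|\alpha|<n}z^\alpha\bar w^\alpha I_p\\
=\sum_{j=1}^2(1-z_j\bar w_j)\bigl(G_j(z)G_j(w)^*-H_j(z)H_j(w)^*\bigr).
\end{multline*}
Apply the operation $F\mapsto X*F$ in the variable $z$ and its adjoint
in the variable $w$. This sends $F(z)F(w)^*$ to $(X*F)(X*F)^*$, also
when $F$ has infinitely many columns. Put
$$\Gamma_j=(X*G_j)(X*G_j)^*-(X*H_j)(X*H_j)^* .$$
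Then $\nu(\Gamma_j)\le\kappa_j$, and the left side of \eqref{E:lmi}
equals $\delta^2\sum_{|\alpha|<n}T^\alpha XX^*T^{*\alpha}$. This matrix
is positive definite by controllability.

Conversely, assume \eqref{E:lmi}. Write $\Gamma_j=G_jG_j^*-H_jH_j^*$
with constant matrices, $H_j$ having $\kappa_j$ columns, and put
$G=\begin{pmatrix}G_1&G_2\end{pmatrix}$ and
$H=\begin{pmatrix}H_1&H_2\end{pmatrix}$. Then $AA^*>BB^*$, where
$$A=\begin{pmatrix}G*Z&X&H\end{pmatrix},\qquad
B=\begin{pmatrix}G&Y&H*Z_\kappa\end{pmatrix}.$$
The matrix $U=A^*(AA^*)^{-1}B$ satisfies $AU=B$ and $\|U\|<1$. Define
$\Sigma$ from $U$ by \eqref{E:sigma}. It is rational and holomorphic on
the closed bidisk, with norm less than one. Eliminating $G$ from $AU=B$
gives
\begin{equation}\label{E:two}
X*\Sigma_{11}+H*\Sigma_{21}=Y,\qquad
X*\Sigma_{12}=H*(Z_\kappa-\Sigma_{22}).
\end{equation}
Choose a polynomial $F$ with $X*F=H$. The equations \eqref{E:two} remain
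valid when $\Sigma_{22}$ and $\Sigma_{12}$ are replaced by
$\Sigma_{22}+\delta I$ and $\Sigma_{12}-\delta F$. For a suitable small
$\delta$ we still have $\|\Sigma\|_\infty<1$, and
$Z_\kappa-\Sigma_{22}$ is invertible on the finite set $\sigma(T)$.

Define $S$ by \eqref{E:lft}. It is holomorphic near $\sigma(T)$, and
$X*S=Y$ by \eqref{E:two}. For $\|\Sigma\|_\infty<r<1$ and $0\le t\le1$,
the function $Z_\kappa-t\Sigma_{22}$ is invertible on the closure of
$\Omega_r$. Hence $Z_\kappa-\Sigma_{22}$ is a matrix denominator with
the same index as $Z_\kappa$, and $S\in H^\infty_\kappa$. Finally, at a
point of $\bT^2$ let $f\in\bC^q$ and
$u=(Z_\kappa-\Sigma_{22})^{-1}\Sigma_{21}f$. Then
$\Sigma(f,u)=(Sf,Z_\kappa u)$, so
$$\|Sf\|^2+\|u\|^2\le\|\Sigma\|_\infty^2(\|f\|^2+\|u\|^2).$$
Thus $\|S\|_\infty\le\|\Sigma\|_\infty<1$.
\end{proof}

Two scalar cases deserve to be written out. In them, by
Proposition~\ref{P:scalar}, the competing functions are all meromorphic
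functions that are bounded near $\bT^2$ and have at most $\kappa_j$
poles in $z_j$ when the other variable is near $\bT$.

\begin{corollary}
A scalar function $S\in H^\infty_\kappa$ with $\|S\|_\infty<1$ and the
data below exists if and only if the indicated matrix is positive
definite for some Hermitian $\Gamma_1,\Gamma_2$ with
$\nu(\Gamma_j)\le\kappa_j$.

$(1)$ {\rm (Nevanlinna-Pick data.)} $S$ is holomorphic at distinct
points $z^1,\dots,z^n$ of $\bD^2$, and $S(z^k)=s_k$. The matrix is
$$\Bigl(1-s_k\bar s_l-\sum_{j=1}^2\bigl(1-z^k_j\bar
z^l_j\bigr)\Gamma_j(k,l)\Bigr)_{k,l=1}^n .$$

$(2)$ {\rm (Carath\'eodory-Fej\'er data.)} $S$ is holomorphic at the
origin with Taylor coefficients $a_\alpha$ for $\alpha\in\Lambda$, where
$\Lambda$ is a finite set of multi-indices that contains every
$\beta\le\alpha$ along with $\alpha$. The matrix is
$$\Bigl(\delta_{\alpha0}\delta_{\beta0}-a_\alpha\bar a_\beta
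-\sum_{j=1}^2\bigl(\Gamma_j(\alpha,\beta)
-\Gamma_j(\alpha-e_j,\beta-e_j)\bigr)\Bigr)_{\alpha,\beta\in\Lambda},$$
where $e_1=(1,0)$, $e_2=(0,1)$, and entries with a negative index are
zero.
\end{corollary}

\begin{proof}
In (1), let $T_j$ be diagonal with entries $z_j^k$, and let $X$ and $Y$
be the columns with entries $1$ and $s_k$. In (2), let $T_j$ be
multiplication by $z_j$ on the polynomials modulo the monomials outside
$\Lambda$, and let $X$ and $Y$ be the classes of $1$ and $\sum a_\alpha
z^\alpha$.
\end{proof}

We also obtain the best bound that can be achieved with a given number
of poles.

\begin{corollary}
Let $(T,X)$ be controllable. The infimum of $\|S\|_\infty$ over all
$S\in H^\infty_\kappa$ that are holomorphic near $\sigma(T)$ and satisfy
$X*S=Y$ is equal to the infimum of the numbers $\rho>0$ for which
\begin{equation}\label{E:aak}
\rho^2XX^*-YY^*=\sum_{j=1}^2(\Gamma_j-T_j\Gamma_jT_j^*)
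\end{equation}
has Hermitian solutions with $\nu(\Gamma_j)\le\kappa_j$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:interpolation}, an interpolant of norm less than
$\rho$ exists exactly when the left side of \eqref{E:aak} can be made to
exceed the right side by a matrix $M>0$. Adding
$\sum_{k\ge0}T_1^kMT_1^{*k}$ to $\Gamma_1$ then produces equality.

In the other direction, each matrix $XX^*-T^\alpha XX^*T^{*\alpha}$
telescopes into a sum $\sum_j(\Gamma_j'-T_j\Gamma_j'T_j^*)$ with
$\Gamma_j'\ge0$. Averaging over $|\alpha|<n$ expresses $XX^*$ as such a
sum plus a positive definite matrix. Hence \eqref{E:aak} for one value
of $\rho$ gives the strict inequality for every larger value.
\end{proof}

In one variable the equation corresponding to \eqref{E:aak} has a unique
solution, the Pick matrix, and the statement becomes the singular value
formula of \cite{Takagi,AAK}. In two variables the criterion is finite
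dimensional, but for $\kappa\ne(0,0)$ it is not a convex condition.

\section{A remark on functions of norm one}\label{S:one}

If $\|S\|_\infty=1$, Theorem~\ref{T:main} applies to $tS$ for every
$0<t<1$. When one index vanishes we can pass to the limit. The result
includes Agler's decomposition of Schur functions.

\begin{theorem}
Let $S=P^{-1}N$, where $P$ is a denominator of index $\kappa$, $N$ is
bounded and holomorphic, and $\|S\|_\infty\le1$. If
$\kappa_1\kappa_2=0$, then \eqref{E:agler} holds, where $P$ is
invertible, with holomorphic kernels such that $\sqminus
K_j\le\kappa_j$.
\end{theorem}

\begin{proof}
By symmetry let $\kappa_2=0$. Consider the forms in the proof of
Theorem~\ref{T:key} for the pair $P$, $tN$. Since $\Psi_2\ge0$,
$$\Phi_2(B_1^ng)\le\Phi_2(g)\le\Phi_2(z_1^ng),\qquad n\ge0 .$$
The first inequality gives $\Phi_2\ge0$. If $g$ is a polynomial, then
$\Phi_1(z_1^ng)=\sum_k\Psi_1(z_1^nB_2^kg)$, with a number of terms
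independent of $n$. The vectors $z_1^nB_2^kg$ tend weakly to zero and
the negative part of $\Psi_1$ has finite rank, so
$\liminf_n\Phi_1(z_1^ng)\ge0$. The second inequality and \eqref{E:sum}
now give $\Phi_2(g)\le\|P\|_\infty^2\|g\|^2$.

Thus $\Phi_2$, and with it $\Phi_1$, is bounded uniformly in $t$ and
$\varepsilon$. Take weak limits along a sequence with $t\to1$ and
$\varepsilon\to0$. The bounds on the negative squares of $\Psi_1$ and
$\Psi_2$ are preserved, and \eqref{E:key} follows with $\varepsilon=0$.
\end{proof}

When both indices are positive, the strict inequality in
Theorem~\ref{T:scalar} cannot be omitted.

\begin{theorem}
Let $S=q/p$, where
$$p=1+2z_1z_2-3z_1^2z_2^2+z_1^2-z_2^2,\qquad q=p+2(1-z_1z_2)^2 .$$
Then $S$ belongs to $H^\infty_{(1,1)}$ and is unimodular almost
everywhere on $\bT^2$. It has no decomposition \eqref{E:agler} near the
origin with holomorphic kernels having at most one negative square each.
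\end{theorem}

\begin{proof}
We have $q(z)=-z_1^2z_2^2\,\overline{p(1/\bar z_1,1/\bar z_2)}$, so
$|p|=|q|$ on $\bT^2$. The common zeros of $p$ and $q$ are the four
points $(\lambda,\bar\lambda)$ with $\lambda^4=1$. Let $z\in\bD^2$ and
$z_1z_2=ue^{i\theta}$, where $u\ge1/\sqrt2$. Since
$|\re(z_1/z_2-z_2/z_1)|\le u^{-1}-u$,
$$\re\frac{p(z)}{z_1z_2}\ge(3u-u^{-1})(1-\cos\theta)+2(1-u)
\ge\tfrac12|1-z_1z_2|^2 .$$
Hence $S$ is bounded near $\bT^2$, and $p$ has winding numbers $(1,1)$
there. By Proposition~\ref{P:scalar}, $S\in H^\infty_{(1,1)}$.

Suppose that a decomposition of the stated kind exists. Then
\begin{equation}\label{E:example}
p(z)\overline{p(w)}-q(z)\overline{q(w)}
=\sum_{j=1}^2(1-z_j\bar w_j)[h_j(z),h_j(w)]
\end{equation}
near the origin, where $h_j$ is holomorphic with values in a Pontryagin
space of negative index at most one \cite[\S1.1]{ADRS}. We use twice the
fact that in a Pontryagin space of negative index at most $k$, a neutral
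vector orthogonal to a $k$-dimensional negative definite subspace is
zero.

Restrict \eqref{E:example} to a disk \eqref{E:gamma} and divide by
$1-\zeta\bar\omega$. Put $m=m_1+m_2$. As in \eqref{E:restrict}, the
right side becomes $[h(\zeta),h(\omega)]$, where $h$ has the components
$\zeta^kh_j(\gamma(\zeta))$, $0\le k<m_j$, and takes values in a space
of negative index at most $m$. The left side becomes a polynomial of
degree less than $2m$ in $\zeta$. It has $m$ negative squares, because
$S\circ\gamma$ is rational and unimodular on $\bT$ with $m$ poles in
$\bD$. A Taylor coefficient of $h$ of order at least $2m$ is therefore
orthogonal to all values of $h$, hence neutral, hence zero.

Since $\tau$ is arbitrary, the coefficient of $z^\alpha$ in $h_1$
vanishes whenever $m_1\alpha_1+m_2\alpha_2>m_1+2m_2$. Varying $m_1$ and
$m_2$, we see that $h_1$ is a polynomial of bidegree at most $(1,2)$.
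Likewise $h_2$ has bidegree at most $(2,1)$, and \eqref{E:example} holds
for all $z,w\in\bC^2$.

Let $\lambda^4=1$. One root of the quadratic $p(\cdot,\bar\lambda)$ is
$\lambda$, and the product of the roots has modulus $0$ or $1/2$. Thus
the other root lies in $\bD$, and $S(\cdot,\bar\lambda)$ is the
reciprocal of a Blaschke factor. Taking $z_2=w_2=\bar\lambda$ in
\eqref{E:example}, we obtain
$$[h_1(z_1,\bar\lambda),h_1(w_1,\bar\lambda)]
=-c\,(z_1-\lambda)\overline{(w_1-\lambda)}$$
with $c>0$. So $h_1(\lambda,\bar\lambda)$ is neutral and orthogonal to
the negative vector $h_1(0,\bar\lambda)$, and it must vanish. The
polynomial $\zeta^2h_1(\zeta,1/\zeta)$ has degree at most three and four
zeros. Therefore $h_1=0$ on the curve $z_1z_2=1$.

The product of the roots of $p(\lambda,\cdot)$ also has modulus $0$ or
$1/2$, and the same argument shows that $h_2=0$ on this curve. But for
$z=(\zeta,1/\zeta)$ and $w=0$ the left side of \eqref{E:example} is
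$-2(\zeta^2-\zeta^{-2})$, which is not identically zero. This
contradiction completes the proof.
\end{proof}

Our results determine the negative indices of the state spaces and say
nothing about their dimensions. In particular, they do not settle the
conjecture in \cite{JW} on determinantal representations of minimal
size.

\noindent 2020 Mathematics Subject Classification: Primary 47A57, 47A48;
Secondary 47B50, 47A13, 32A20.

\end{document}
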